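\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Bielliptic intermediate modular curves in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every modular curve $X_\Delta(N)$ between $X_1(N)$ and $X_0(N)$, both ends included, we find all primes $p\nmid N$ modulo which it is bielliptic. In genus at least $6$ every bielliptic involution comes from characteristic $0$. Apart from four hyperelliptic curves, whose automorphisms were known, exactly three curves become bielliptic on reduction, each at a single prime. Their levels are $25$, $37$ and $57$.
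\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $N$ be a positive integer and $\Delta$ a subgroup of $(\Z/N\Z)^*$ containing $-1$. Write $\Gamma_\Delta(N)$ for the group of matrices in $\Gamma_0(N)$ whose diagonal entries lie in $\Delta$ modulo $N$, and $X_\Delta(N)$ for its modular curve. The extreme choices of $\Delta$ give $X_1(N)$ and $X_0(N)$. These curves are smooth and projective over $\Z[1/N]$. A curve of genus at least $2$ over an algebraically closed field is \emph{bielliptic} if it has an involution whose quotient has genus $1$. A curve is \emph{subhyperelliptic} if it has a map of degree at most $2$ to $\PP^1$.

In characteristic $0$ there are $41$ bielliptic curves $X_0(N)$ by Bars \cite{B}, $8$ bielliptic curves $X_1(N)$ by Jeon and Kim \cite{JK}, and $25$ bielliptic curves strictly in between by the main theorem of Jeon, Kim and Schweizer \cite{JKS}. Later work in characteristic $0$ treats maps of higher degree to elliptic curves \cite{DJKO} and automorphisms of more general modular curves \cite{DLM}.

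Less is known in characteristic $p$. Poonen \cite{P} proved that for fixed $p$ only finitely many modular curves have a given gonality. Kontogeorgis and Yang \cite{KY} computed the automorphism groups of all good reductions of the nineteen hyperelliptic curves $X_0(N)$. Derickx and Najman \cite{DN} found all hyperelliptic and all trigonal reductions of the curves $X_\Delta(N)$.

We remove the restriction on the characteristic from the theorem of \cite{JKS}, and from those of \cite{B} and \cite{JK} as well.

\begin{Thm}\label{main}
Let $\{\pm1\}\subseteq\Delta\subseteq(\Z/N\Z)^*$, suppose that $X_\Delta(N)$ has genus at least $2$, and let $k$ be an algebraically closed field of characteristic $p>0$ with $p\nmid N$. Then $X_\Delta(N)$ is bielliptic over $k$ if and only if it is bielliptic in characteristic $0$ or it appears together with $p$ in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
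\begin{tabular}{l|c|l}
curve & genus & $p$\\ \hline
$X_{\Delta_1}(25)$, $\Delta_1=\{\pm1,\pm7\}$ & $4$ & $3$\\
$X_{\Delta_4}(37)$, $\Delta_4$ the group of squares & $4$ & $11$\\
$X_0(57)$ & $5$ & $2$\\ \hline
$X_0(23)$ & $2$ & $3,\ 13,\ 29,\ 43,\ 101,\ 5623$\\
$X_0(29)$ & $2$ & $5,\ 19,\ 67,\ 137,\ 51241$\\
$X_0(31)$ & $2$ & $3,\ 5,\ 11,\ 37,\ 67,\ 131,\ 149$\\
$X_0(41)$ & $3$ & $17$
\end{tabular}
\end{center}
\end{Thm}

\begin{Thm}\label{lift}
If $X_\Delta(N)$ has genus at least $6$, then every bielliptic involution of it in characteristic $p\nmid N$ is the reduction of one in characteristic $0$.
\end{Thm}

The labels $\Delta_i$ are those of \cite{JKS}. The last four rows of the table follow from \cite{KY}. What is new is the first three rows and the completeness of the table. The first row has a curious background: \cite[\S3.5]{JKS} considers whether $X_{\Delta_1}(25)$ is Bring's curve and shows that it is not. We shall see that the two curves become isomorphic in characteristic $3$.

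Several arguments of \cite{JKS} rest on the irrationality of cusps, which has no counterpart when $p\equiv1\pmod N$. Point counts give bounds that depend on $p$. Our main tool is instead Castelnuovo's inequality on a curve of level $2N$ or $3N$. It shows, uniformly in $p$, that a bielliptic involution which does not lift can occur only in genus at most $16$.

Section \ref{sec:aut} proves this bound. Section \ref{sec:fix} derives restrictions from the fixed points of automorphisms and Hecke correspondences. Section \ref{sec:non} rules out the cases not in the table and proves Theorem \ref{lift}. Section \ref{sec:bi} shows that the listed cases occur.

Besides the cited theorems, we use the standard formulas for the genus of $X_0(N)$ and for the number of fixed points of Atkin--Lehner involutions \cite{O}, and a few Fourier coefficients of newforms of level below $200$, as tabulated in \cite{LMFDB}. The calculations with these data were done by hand, and their results are displayed below.

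\section{Automorphisms}\label{sec:aut}

A curve of genus at least $2$ gains no automorphisms under an extension of algebraically closed fields, so we take $k=\overline\F_p$ and fix a place of $\overline\Q$ above $p$. Curves are over $k$ unless we say otherwise. Throughout, $X=X_\Delta(N)$ has genus $g\ge2$ and Jacobian $J$. The group $G=(\Z/N\Z)^*/\Delta$ acts on $X$ by $[b](A,P)=(A,bP)$, with quotient $X_0(N)$. We write $g_0(N)$ for the genus of $X_0(N)$, $W_d$ for the Atkin--Lehner involutions, and $S^\pm$ for the eigenspaces of $W_N$ on $S_2(\Gamma_0(N))$.

A non-constant map between curves of positive genus with good reduction has a reduction, which acts in the same way on $\ell$-adic cohomology. If the target has genus at least $2$, the map is determined by this action. Hence $\Aut(X_{\overline\Q})$ embeds into $\Aut(X)$, and genera of quotients are preserved. In particular a bielliptic curve stays bielliptic. We call an automorphism of $X$ \emph{liftable} if it lies in $\Aut(X_{\overline\Q})$, and \emph{new} otherwise.

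\begin{Lem}\label{lifting}
An automorphism $v$ of $X$ is liftable in each of the following cases.
\begin{itemize}
\item[(a)] We have $\rho_2=v\rho_1$, where $\rho_1,\rho_2:Z\to X$ are the reductions of two non-constant maps from a curve with good reduction, the first of which is Galois.
\item[(b)] The group $G$ acts freely, and $v$ commutes with $G$ and induces a liftable automorphism of $X_0(N)$.
\item[(c)] The automorphism $v$ is a bielliptic involution, and $fv=f$ for a non-constant separable map $f:X\to E'$ to an elliptic curve which is the reduction of a map in characteristic $0$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) For each deck transformation $\gamma$ of $\rho_1$ the equality $\rho_2\gamma=\rho_2$ holds over $k$, hence in characteristic $0$. So there $\rho_2=u\rho_1$ for a map $u$, and $u$ reduces to $v$.

For (b) and (c), recall that the finite \'etale covers of a proper scheme over a henselian local ring are equivalent, as a category, to those of its closed fibre. In (b), $v$ is an isomorphism between the cover $X\to X_0(N)$ and its pullback by a liftable automorphism, so it lifts. In (c), the map $X/\langle v\rangle\to E'$ is separable between curves of genus $1$, hence \'etale. This cover lifts, and so does the factorization of $f$ through it. We obtain a map of degree $2$ in characteristic $0$ whose involution reduces to $v$.
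\end{proof}

Suppose that two maps $\pi_i:Y\to Y_i$ of degrees $d_i$ together map $Y$ birationally onto its image in $Y_1\times Y_2$. Castelnuovo's inequality says that
\[
g(Y)\le d_1g(Y_1)+d_2g(Y_2)+(d_1-1)(d_2-1).
\]
For instance, a bielliptic curve of genus at least $4$ is not hyperelliptic. If both $Y_i$ are elliptic, the image has self-intersection $2(d_1d_2-\deg(\pi_{1*}\pi_2^*))$, and adjunction gives the sharper bound
\begin{equation}\label{cs}
g(Y)\le 1+d_1d_2-\deg(\pi_{1*}\pi_2^*).
\end{equation}

For homomorphisms $\xi,\eta$ from elliptic curves to $J$ put $(\xi,\eta)=\xi^\dagger\eta$, where $\dagger$ denotes the dual. This is a form of the degree pairing used in \cite{DJKO}. Given a bielliptic involution $v$, we always write
\[
\pi:X\to E=X/\langle v\rangle,\qquad \xi=\pi^*:E\to J .
\]
Then $(\xi,\xi)=2$ and $\xi\xi^\dagger=1+v$. If $v'\ne v$ is a second bielliptic involution, \eqref{cs} gives
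\begin{equation}\label{two}
\deg(\xi,\xi')\le 5-g .
\end{equation}
So for $g\ge6$ the involution $v$ is unique, hence central in $\Aut(X)$ and defined over $\F_p$ (compare \cite{Sch} and \cite[\S3]{JKS}).

Now let $l\in\{2,3\}$ be different from $p$. Let $Y$ be the modular curve of $\Gamma_\Delta(N)\cap\Gamma_0(lN)$, and let $\alpha,\beta:Y\to X$ be the degeneracy maps $\tau\mapsto\tau$ and $\tau\mapsto l\tau$. Both have degree $n$, where $n=l$ if $l\mid N$ and $n=l+1$ otherwise. Whatever the genus of $X$,
\begin{equation}\label{deck}
\text{$\alpha$ and $\beta$ have no deck involution if $n\neq2$.}
\end{equation}
This is clear for $n=3$. For $n=4$ each map has a fibre consisting of two cusps with ramification indices $1$ and $3$. A deck transformation fixes the unramified one and is therefore trivial.

The use of Hecke correspondences to show that an automorphism preserves cusps goes back to Kenku and Momose \cite{KM}. In the next proof the required compatibility comes from Castelnuovo's inequality.

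\begin{Prop}\label{bound}
If $X$ has a new bielliptic involution $v$, then
\[
g(Y)\le 1+4n^2-\deg(\xi,\beta_*\alpha^*\xi).
\]
Consequently $g\le16$. Moreover $g\le12$ if $p\ne2$ or $3\mid N$, and $g\le8$ if $N$ is even.
\end{Prop}

\begin{proof}
The map $\alpha$ is ramified at the cusp $0$, so $g(Y)-1>n(g-1)$. The bounds for $g$ therefore follow from the displayed inequality. By \eqref{cs} it is enough to show that $(\pi\alpha,\pi\beta):Y\to E\times E$ is birational onto its image. Suppose it is not.

The fields $K_1=\alpha^*k(X)$ and $K_2=\beta^*k(X)$ generate $k(Y)$, because $k(Y)=K_1(j(lN\tau))$. Each $K_i$ is separable and quadratic over a copy $F_i$ of $k(E)$. So $k(Y)/F_1F_2$ is a non-trivial Galois extension of exponent $2$. Let $\sigma$ be an involution in its group. It acts on each $K_i$ as $1$ or $v$, and not trivially on both.

If $\sigma$ is trivial on $K_1$, then $n=2$ by \eqref{deck}, and $\sigma$ is the reduction of the deck involution of $\alpha$. Since $\beta\sigma=v\beta$, Lemma \ref{lifting}(a) makes $v$ liftable. The same applies to $K_2$. Hence
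\[
\alpha\sigma=v\alpha,\qquad \beta\sigma=v\beta .
\]
Put $y=\sigma(\infty)$ and $c=v(\infty)$. Then $\alpha(y)=\beta(y)=c$, and the ramification indices of $\alpha$ and $\beta$ at $y$ are $1$ and $l$, as they are at $\infty$. Away from the cusps both maps come from representable \'etale maps of moduli stacks, so there both indices would equal $|\Aut(c)|/|\Aut(y)|$. Thus $y$ and $c$ are cusps.

Write $c=\gamma\infty$ with $\gamma\in{\rm SL}_2(\Z)$, and let $h\mid N$ be its width. By the theory of the Tate curve \cite[VII]{DR}, $q_c=\exp(2\pi i\gamma^{-1}\tau/h)$ is a formal parameter at $c$ also over $k$. With the analogous parameter $q_y$, the series $q_c\circ\alpha$ and $q_c\circ\beta$ are $q_y$ and $q_y^l$ up to roots of unity. Hence $\phi(q)=q_c\circ v\in k[[q]]$ satisfies
\[
\phi(q^l)=\lambda\,\phi(q)^l\qquad\text{for some }\lambda\in k^*.
\]
If $\phi=aq(1+bq^m+\cdots)$ with $m\geq1$ and $b\ne0$, the coefficients of $q^{l+m}$ give $lb=0$, which is false. So $\phi=aq$.

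The element $a\in\overline\F_p^*$ is the reduction of $e^{2\pi ir}$ for some $r\in\Z_{(p)}$. Put $M=\gamma\left(\begin{smallmatrix}h&hr\\0&1\end{smallmatrix}\right)\in{\rm GL}_2(\Z_{(p)})$, so that $q_c(M\tau)=e^{2\pi ir}q$. For a sufficiently divisible $N'$ prime to $p$, the maps $\tau\mapsto\tau$ and $\tau\mapsto M\tau$ induce $\rho_1,\rho_2:X(N')\to X$, and $\rho_1$ is Galois. Over $k$ the maps $\rho_2$ and $v\rho_1$ agree on the formal neighbourhood of $\infty$, so they are equal. By Lemma \ref{lifting}(a), $v$ is liftable, a contradiction.
\end{proof}

\begin{Lem}\label{frob}
Let $v$ be a new bielliptic involution of $X_0(N)$ defined over $\F_p$. Then $T_p$ has a multiple integer eigenvalue on $S_2(\Gamma_0(N))$. If $W_N\xi=-\xi$, it has one on $S^-$.
\end{Lem}

\begin{proof}
By the Eichler--Shimura relation, $T_p\xi=a\xi$, where $a$ is the trace of Frobenius on $E$. Suppose $a$ is a simple eigenvalue on the space in question. Its eigenline is then spanned by $\sum_d c_d\,d\,F(d\tau)$, where $F$ is a rational newform of some level $M\mid N$, $d$ runs over the divisors of $N/M$, and the $c_d$ are coprime integers.

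Let $f:X_0(N)\to E_F$ be the corresponding combination of the degeneracy maps followed by the optimal parametrization. The Manin constant of $E_F$ is prime to $p$, since $p\nmid M$ \cite[Theorem A]{AU}. So the N\'eron differential pulls back to a form that is non-zero modulo $p$, and $f$ has separable reduction. As $a$ is simple, $f^*$ and $\xi$ have the same image in $J$. Hence $fv-f$ is constant, and it is zero because $v$ has a fixed point. This contradicts Lemma \ref{lifting}(c).
\end{proof}

\section{Fixed points of automorphisms and correspondences}\label{sec:fix}

For an effective correspondence $D$ on $X$ of bidegree $(d,d)$, let
\[
L(D)=2d-\tr(D\mid H^1(X,\Q_\ell))
\]
be its intersection number with the diagonal. This number is unchanged by reduction. If $D$ does not contain the diagonal, it counts the fixed points of $D$ with positive multiplicities.

Let $v$ be a bielliptic involution. An automorphism $u$ commuting with $v$ acts on $E$. We denote the linear part of this action by $\theta(u)\in\Aut(E,0)$. The map $\theta$ is a homomorphism to a group of order dividing $24$ whose only involution is $-1$. From $\xi\xi^\dagger=1+v$ and $\xi^\dagger u=\theta(u)\xi^\dagger$ we get
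\begin{equation}\label{lef}
L(uD)+L(vuD)=4d-\tr\bigl(\theta(u)\,(\xi,D\xi)\bigr).
\end{equation}

\begin{Lem}\label{theta}
Let $u\ne1,v$ commute with $v$.
\begin{itemize}
\item[(a)] If $\theta(u)=1$, then $u$ has no fixed point.
\item[(b)] If $u$ is an involution with a fixed point, then $\theta(u)=-1$ and $L(u)\le8$.
\item[(c)] If $\theta(u)=-1$, then $u^2\in\{1,v\}$ and $X/\langle u\rangle$ is subhyperelliptic.
\item[(d)] If an involution commuting with $v$ conjugates $u$ to $u^{-1}$, then $\theta(u)=\pm1$.
\end{itemize}
\end{Lem}

\begin{proof}
For $D$ the diagonal, \eqref{lef} reads $L(u)+L(vu)=4-2\tr\theta(u)$. This gives (a) and (b). In (c), $u$ acts on $E$ as an involution with quotient $\PP^1$. In (d), the image of the involution under $\theta$ is central, so $\theta(u)=\theta(u)^{-1}$.
\end{proof}

\begin{Lem}\label{etale}
Suppose $g\ge6$ and $v$ is new. Then $\theta(G)=1$ and $X\to X_0(N)$ is unramified, also in characteristic $0$. Moreover $v$ induces a new bielliptic involution $v_0$ of $X_0(N)$, which is defined over $\F_p$ and commutes with $W_N$.
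\end{Lem}

\begin{proof}
Let $\widehat W$ be the automorphism $\tau\mapsto-1/N\tau$ of $X$. The lifts $[b]\widehat W$ of $W_N$ are involutions with field of definition $\Q(\zeta_N)^\Delta$ \cite[\S1]{JKS}, so they form one Galois orbit. Since $\widehat W$ fixes $i/\sqrt N$, all of them have fixed points. By Lemma \ref{theta}(b) they all have $\theta=-1$. Hence $\theta(G)=1$, and $G$ acts freely. It follows that $g_0(N)\geq2$ and that $E/G$ has genus $1$. The remaining claims follow from the uniqueness of $v$ and Lemma \ref{lifting}(b).
\end{proof}

For $n\in\{2,3,4,5\}$ prime to $N$, let $D_n$ be the correspondence $(A,P)\mapsto\sum_C(A/C,P)$, where $C$ runs over the cyclic subgroups of order $n$. Its degree $d_n$ is $3,4,6,6$ respectively, and its transpose is
\[
[n]^{-1}D_n=\widehat WD_n\widehat W .
\]
On $J_0(N)$ it acts as $T_n$ for prime $n$, and $D_4$ acts as $T_2^2-3$. If $p\nmid n$, then $D_n$ is an integral curve. If $n=p$, it is the sum of two curves of bidegrees $(1,p)$ and $(p,1)$. We never use the case $(n,p)=(4,2)$, so $D_n$ contains no graph of an automorphism.

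Suppose that $G$ commutes with $v$ and $\theta(G)=1$. Then $t_n=(\xi,D_n\xi)$ is self-dual, hence an integer. For $\theta(u)=\pm1$, formula \eqref{lef} becomes
\begin{equation}\label{hecke}
L(uD_n)+L(vuD_n)=4d_n-2\theta(u)t_n,
\end{equation}
and both terms on the left are non-negative. Adding two instances gives
\begin{equation}\label{sum}
L(uD_n)+L(u'D_n)\le 8d_n\qquad\text{if }\theta(u)=1,\ \theta(u')=-1 .
\end{equation}

\section{Non-bielliptic curves}\label{sec:non}

By \cite{B,JK,JKS}, the curves with $2\le g\le5$ that are not bielliptic in characteristic $0$ are $X_{\Delta_1}(25)$, $X_{\Delta_4}(37)$, the curves $X_0(N)$ with $N=52,57,67,73$, and the hyperelliptic curves $X_0(N)$ with $N=23,29,31,41,46,47,59$. For $N=46,47,59$ the genus is at least $4$, so no reduction is bielliptic. The other four hyperelliptic curves are left to Section \ref{sec:bi}. We treat the six non-hyperelliptic curves first and then turn to genus at least $6$.

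\subsection{The curve $X_{\Delta_1}(25)$}\label{ss25}

This curve has genus $4$ and is a cyclic cover of degree $5$ of $X_0(25)\cong\PP^1$. It is branched at the four cusps $c_a=a/5$. The local monodromy at $c_a$ is the class of $1+5a$, so it equals $\sigma^a$ for a generator $\sigma$ of $G$. In the coordinate $t=\eta(\tau)/\eta(25\tau)$ these cusps are the roots of
\[
t^4+5t^3+15t^2+25t+25=(t^2-st+5)(t^2-s't+5),\qquad s+s'=-5,\quad ss'=5 .
\]
Since $W_{25}$ acts by $t\mapsto5/t$ and inverts $G$, the two factors give the pairs $\{c_1,c_4\}$ and $\{c_2,c_3\}$. For $p\ne2$ these pairs are harmonic if and only if $2\cdot5+2\cdot5-ss'=15$ vanishes, that is, if and only if $p=3$.

\begin{Lem}\label{non25}
If $X_{\Delta_1}(25)$ is bielliptic, then $p=3$.
\end{Lem}

\begin{proof}
As $\sigma$ has order $5$ and has fixed points, Lemma \ref{theta}(a) shows that it does not commute with $v$. So the five involutions $v_i=\sigma^iv\sigma^{-i}$ are distinct. Put $\xi_i=\sigma^i\xi$, $a=(\xi_0,\xi_1)$ and $b=(\xi_0,\xi_2)$. By \eqref{two}, $a$ and $b$ have degree at most $1$. Since $X/G$ is rational, $\sum\xi_i=0$, and so $\tr a+\tr b=-2$. Replacing $\sigma$ by $\sigma^2$ if necessary, we may assume that $(\tr a,\tr b)$ is $(-1,-1)$ or $(-2,0)$.

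The homomorphism $\xi'=-v_1\xi_0=\xi_0-\xi_1\bar a$ belongs to the bielliptic involution $v_1v_0v_1$. Hence each of
\[
(\xi',\xi_2)=b-a^2,\qquad(\xi',\xi_3)=\bar b-ab
\]
has degree $0$ or $1$, or degree $4$ if the two involutions concerned coincide. If $\tr a=\tr b=-1$, then $a$ and $b$ have order $3$, and the two degrees are $2-\tr(ab)$ and $2-\tr(a\bar b)$. Their sum is $4-\tr a\tr b=3$, which is impossible. So $a=-1$ and $\tr b=0$. Now $\deg(b-1)=\deg b+1$ forces $b=0$.

Thus the $\xi_i$ have the inner products of the roots $\varepsilon_i-\varepsilon_{i+1}$, $i\in\Z/5\Z$, of type $A_4$. Their images generate $J$, and the $-v_i$ are the corresponding reflections. So the $v_i$ generate a group $S_5$, in which $\sigma$ is a $5$-cycle. An element of order $4$ normalizing $G$ induces an automorphism of $\PP^1$ that permutes $c_1,c_2,c_4,c_3$ cyclically. As ${\rm PGL}_2$ has no element of order $4$ in characteristic $2$, we get $p\ne2$. In a suitable coordinate the two pairs are $\{\pm1\}$ and $\{\pm i\}$. They are harmonic, so $p=3$.
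\end{proof}

\subsection{The curve $X_{\Delta_4}(37)$}

This curve has genus $4$. It is hyperelliptic if and only if $p=2$ \cite{DN}, so it is not bielliptic in characteristic $2$. Let $p$ be odd. The quadric and cubic given in \cite[\S3.6]{JKS} are relations among the cusp forms $x_i=q^i+O(q^5)$, $1\le i\le4$, whose coefficients lie in $\Z[1/2]$. The quadric is the cone $x_2^2=x_3(x_1-2x_4)$. With $t=x_2/x_3$ and $w=4x_4/x_3+t^2-2t-3$, the cubic becomes
\begin{equation}\label{eq37}
\begin{gathered}
w^3+A(t)w+B(t)=0,\qquad A=5t^4+12t^3+6t^2-12t+5,\\
B=-2(t^2+1)(3t^4-2t^3-18t^2+2t+3).
\end{gathered}
\end{equation}
We regard $A$ and $B$ as binary forms and the cone as the weighted plane $\PP(1,1,2)$. Over $k$, equation \eqref{eq37} defines a curve of degree $6$ containing the canonical curve, so it is the canonical curve. The discriminant of $A$ is $11^2\cdot37$ times a power of $2$.

\begin{Lem}\label{non37}
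If $X_{\Delta_4}(37)$ is bielliptic, then $p=11$.
\end{Lem}

\begin{proof}
Let $p\ne2,11$ and let $u$ be any involution of $X$. It acts on the cone. It acts non-trivially on the $t$-line, because $t$ has degree $3$. In suitable coordinates on that line,
\[
u(T,U,w)=(-T,\ U,\ \epsilon w+\mu(T,U)),\qquad\epsilon^2=1,
\]
with $\mu$ a quadratic form. Comparing the coefficients of $w^2$ and $w$ in \eqref{eq37} gives $3\mu=0$ and $A(-T,U)=A(T,U)$. The roots of $A$ are simple, so none is fixed by $u$. Thus $u$ permutes them by a double transposition.

The Klein four-group $\langle G,\widehat W\rangle$ therefore induces all three double transpositions. So $u$ agrees on the $t$-line with an involution $u'$ of this group. Then $uu'$ has order $1$ or $3$, and $u$ is conjugate to $u'$. But $X/\langle u'\rangle$ has genus $2$ \cite[\S3.6]{JKS}.
\end{proof}

\subsection{Curves of genus $5$}

We use the canonical quadrics, in the spirit of \cite{BG} and \cite{DN}.

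\begin{Lem}\label{genus5}
If $X_0(N)$ is bielliptic and $N\in\{52,57,67,73\}$, then $N=57$ and $p=2$.
\end{Lem}

\begin{proof}
Let first $p$ be odd. The space $S^+$ has a basis $f=(f_1,f_2)$ with $f_2=q^2+\cdots$ and $f_1/f_2=q^{-1}+O(q)$. The space $S^-$ has a basis $e_1,e_2,h$, where $e_1=e_2f_1/f_2$ and $e_2,h$ are specified below by their coefficients of $q,\dots,q^4$. These five forms are $p$-integral and stay independent modulo $p$. With $e=(e_1,e_2)$, they lie on the three independent quadrics
\[
Q_0=f_1e_2-f_2e_1,\quad Q_1=A_1(e)+B_1(f)-h^2,\quad Q_2=A_2(e)+B_2(f)-h\,C(e).
\]
The binary forms $A_i,B_i,C$ are given by their coefficients.
\begin{center}\small
\begin{tabular}{c|cc|cc|ccc}
$N$&$e_2$&$h$&$A_1$&$B_1$&$A_2$&$B_2$&$C$\\ \hline
$52$&$0,1,0,0$&$-1,-1,1,-1$&$[1,1,1]$&$[0,1,0]$&$[1,2,1]$&$[1,2,1]$&$[-2,2]$\\
$57$&$0,1,0,0$&$1,-2,1,2$&$[1,-2,-2]$&$[0,-2,-2]$&$[1,3,3]$&$[2,5,5]$&$[3,6]$\\
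$67$&$0,1,1,-1$&$1,3,4,-4$&$[1,3,11]$&$[0,1,1]$&$[5,24,34]$&$[1,2,2]$&$[6,10]$\\
$73$&$0,1,-1,1$&$2,1,1,3$&$[4,14,11]$&$[0,-2,-2]$&$[1,8,14]$&$[1,-1,0]$&$[1,2]$
\end{tabular}
\end{center}

Suppose $X$ is bielliptic. Then it is not hyperelliptic, so the $Q_i$ span the quadrics through its canonical model in $\PP^4$. The $v$-anti-invariant differentials define the projection from a point $O$. This maps $X$ onto an elliptic quartic in $\PP^3$, which lies on a pencil of quadrics. So a pencil in the span of the $Q_i$ is singular at $O$, and the three gradients at $O$ span a space of dimension at most $1$.

From now on $(f,e,h)$ denotes the coordinates of $O$. If $f=e=0$, the gradients of $Q_1$ and $Q_2$ are independent. Hence $\nabla Q_0\ne0$, and $\nabla Q_i=\lambda_i\nabla Q_0$ for $i=1,2$. This says that $h=0$, $C(e)=0$ and
\[
\nabla A_i(e)=\lambda_i(-f_2,f_1),\qquad\nabla B_i(f)=\lambda_i(e_2,-e_1).
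\]
Since $B_1$ is non-degenerate, $e\ne0$. Taking scalar products with $e$ and $f$ gives
\[
e\cdot\nabla B_i(f)=0,\qquad A_i(e)=B_i(f)\qquad(i=1,2).
\]
The equations $C(e)=0$ and $e\cdot\nabla B_1(f)=0$ determine $O$ up to a parameter $s\in k$. The others then imply the following.
\begin{center}
\begin{tabular}{c|c|c|l}
$N$&$e$&$f$&consequences\\ \hline
$52$&$(1,1)$&$s(-1,1)$&$4=0$\\
$57$&$(-2,1)$&$s(0,1)$&$6=-2s^2$ and $1=5s^2$, so $16=0$\\
$67$&$(-5,3)$&$s(1,-3)$&$79=6s^2$ and $71=13s^2$, so $601=0$; also $10s=0$\\
$73$&$(-2,1)$&$s(0,1)$&$2=0$
\end{tabular}
\end{center}
None of these is possible for odd $p$.

Now let $p=2$ and $N=67$ or $73$. The characteristic polynomial of $T_2$ is
\[
(T-2)(T^2+3T+1)(T^2+T-1)\quad\text{or}\quad(T-1)(T^2+3T+1)(T^2-T-3)
\]
respectively. By Lemma \ref{frob}, a bielliptic involution has $m\ge2$ conjugates over $\F_2$. By \eqref{two} their elliptic curves are pairwise orthogonal in $J$. They generate an abelian subvariety of dimension $m$ over $\F_2$. Frobenius permutes them cyclically, so it has trace $0$ on this subvariety. But neither polynomial has a non-constant rational factor whose roots sum to $0$.
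\end{proof}

\subsection{The curves $X_0(N)$ of genus at least $6$}

\begin{Prop}\label{X0}
If $g_0(N)\ge6$, then $X_0(N)$ has no new bielliptic involution.
\end{Prop}

\begin{proof}
Suppose $v$ is one. It is central, and $\theta(W_N)=-1$. The levels allowed by the bounds for $g$ in Proposition \ref{bound} are listed in the Appendix. Lemma \ref{theta}(b) removes those with an Atkin--Lehner involution having more than $8$ fixed points. We treat the other $24$ in five groups.

\smallskip
\emph{Levels $100$ and $147$.} Here $g_0(200)=19>17$ and $g_0(294)=g_0(441)=41>37$, contradicting Proposition \ref{bound}.

\smallskip
\emph{Levels $58,68,76,80,98,99,117$.} We apply Lemma \ref{theta}. The three involutions of a Klein four-group of liftable automorphisms cannot all have fixed points, since they cannot all have $\theta=-1$. This excludes $N=58$, where $W_2,W_{29},W_{58}$ have $2,6,2$ fixed points. It also excludes $N=117$: this curve is a Galois cover of $X_0(13)$ with group ${\rm PSL}_2(\F_3)\cong A_4$, ramified with index $2$ over the elliptic points of order $2$.

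The curve $X_0(80)$ is a Galois cover of $X_0(5)$ with group ${\rm PSL}_2(\Z/4\Z)\cong S_4$. In this group $u:\tau\mapsto\tau+\frac14$ has order $4$ and is inverted by an involution. On $X_0(99)$ the automorphism $u:\tau\mapsto\tau+\frac13$ is inverted by $W_{11}$. In both cases $\theta(u^2)=1$, although $u^2\ne1$ fixes $\infty$.

For $N=68,76$ the involution $\tau\mapsto\tau+\frac12$ fixes $\infty$, so its quotient $X_0(N/2)$ is subhyperelliptic. But $X_0(34)$ and $X_0(38)$ have no hyperelliptic good reduction \cite{DN}. For $N=98$ the involution $W_{49}$ has fixed points. Its quotient has genus $3$ and a map of degree $3$ to $X_0(49)/W_{49}\cong\PP^1$, so it is not hyperelliptic.

\smallskip
\emph{Levels $93,97,113,115,133,137,157,163,193$.} For prime $n$, inequality \eqref{sum} with $u=1$ and $u'=W_N$ reads
\[
\tr(T_n\mid S^+)\ge-(n+1).
\]
The trace of $T_2$ on $S^+$ is $-4$ for $N=97,115,133$ and $-5$ for $N=157,163,193$. The trace of $T_3$ is $-5$ for $N=113,137$. For $N=93$ both $W_3$ and $W_{93}$ have fixed points, so $\theta(W_{31})=1$. But $L(W_{31}D_2)+L(W_{93}D_2)=16+12>24$.

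\smallskip
For the six remaining levels, Lemma \ref{frob} and the eigenvalues in the Appendix exclude $p=2$. They also exclude $(N,p)=(77,3)$.

\smallskip
\emph{Levels $77,85,91,109,169$.} We have $\theta(w)=-1$ for $w=W_7$ if $N=77$, for $w=W_{13}$ if $N=91$, and for $w=W_N$ if $N=109,169$, since these involutions have fixed points. For $N=85$ we have $\theta(w)=-1$ for one of $w=W_5,W_{17}$. So $X/\langle w\rangle$ is hyperelliptic. Its genus is $4$ for $N=85$ and $3$ otherwise.

For $N=109$ the space $S^+$ has an integral basis with leading terms $q,q^2,q^4$. On a hyperelliptic curve of genus $3$ the exponents would be $1,2,3$ or $1,3,5$.

On any hyperelliptic curve of genus at least $3$, let $f_1,f_2,f_3$ be regular differentials with the three highest orders of vanishing at a point, in increasing order. Then $f_1/f_3$ is a quadratic polynomial in $f_2/f_3$. So $f_2^2,\ f_1f_3,\ f_2f_3,\ f_3^2$ are linearly dependent. Here are such $w$-invariant forms, where $q^j(a,b,\dots)$ stands for $aq^j+bq^{j+1}+\cdots$.
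\begin{center}\small
\begin{tabular}{c|lll}
$N,w$&$f_1$&$f_2$&$f_3$\\ \hline
$77,W_7$&$q(1,0,-3,-2,-1)$&$q^2(1,1,-1,-1,0)$&$q^3(2,1,0,1,1)$\\
$85,W_5$&$q^2(1,-1,-2,0,-1)$&$q^3(1,-1,2,0,3)$&$q^4(2,-3,1,-5,-5)$\\
$85,W_{17}$&$q^2(1,-1,0,0,1)$&$q^3(2,0,1,-2,0)$&$q^4(1,0,1,0,-1)$\\
$91,W_{13}$&$q(1,0,0,0,3)$&$q^2(1,-1,0,1,0)$&$q^3(1,-1,2,-1,1)$\\
$169,W_{169}$&$q(1,0,0,-2,-2)$&$q^2(1,-2,0,2,-1)$&$q^3(1,-1,-1,0,-1)$
\end{tabular}
\end{center}
The first three coefficients determine the only possible relation up to a scalar. In the five cases the candidates are
\begin{align*}
16f_2^2-8f_1f_3-12f_2f_3+f_3^2&=33q^8+\cdots,\\
16f_2^2-8f_1f_3-4f_2f_3-25f_3^2&=204q^9-85q^{10}+\cdots,\\
f_2^2-4f_1f_3-2f_2f_3&=-10q^9+\cdots,\\
f_2^2-f_1f_3+f_2f_3+3f_3^2&=7q^8+\cdots,\\
f_2^2-f_1f_3+3f_2f_3+4f_3^2&=q^7+\cdots.
\end{align*}
None vanishes modulo an odd prime $p\nmid N$, except possibly in the excluded case $(77,3)$.

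\smallskip
\emph{Level $121$.} The curve $X/\langle W_N\rangle$ has genus $2$. A ratio of two forms in $S^+$ gives its function $z=q^{-1}+q+O(q^4)$ of degree $2$. So $z$ is a coordinate on the rational curve $X/\langle v,W_N\rangle$. The third double cover $X/\langle vW_N\rangle$ of this line has genus $6-2-1=3$. Its differentials give non-zero forms $f,zf,z^2f$ in the reduction of $S^-$.

The space $S^-$ has dimension $4$, and its reduction contains forms of orders $1$ and $2$. All its elements $\sum a_nq^n$ satisfy
\[
a_3+a_4=a_1,\qquad a_5=a_1,\qquad a_6+a_7=0 .
\]
The order of $f$ is at least $3$. It is not $4$ by the first relation, and it is less than $5$ by the dimension. So we may write $f=q^3-q^4+\lambda q^6-\lambda q^7+\cdots$. Then
\[
zf=q^2-q^3+q^4+(\lambda-1)q^5-\lambda q^6+\cdots,
\]
which forces $\lambda=1$. Now $z^2f$ has $a_1=1$ and $a_5=0$, a contradiction.
\end{proof}

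\subsection{Unramified coverings}

To finish the proof of Theorem \ref{lift}, suppose that $m=|G|>1$, $g\ge6$ and $v$ is new. Let $v_0$ be as in Lemma \ref{etale}. Proposition \ref{X0} gives $g_0(N)\le5$. Lemmas \ref{theta}(b) and \ref{frob}, applied to $v_0$, and the Appendix give $p\ne2$. By Lemma \ref{genus5}, $N\ne52,57,67,73$. So $X$ is $X_1(N)$ or appears in the tables of \cite{JKS}.

We have $g-1=m(g_0(N)-1)$ and $g\le12$, and $g\le8$ if $N$ is even. This leaves the following pairs $(N,m)$, each belonging to a single $\Delta$:
\begin{gather*}
(22,5),\ (23,11),\ (29,7),\ (31,5),\ (33,5),\ (35,3),\ (35,4),\ (39,4),\\
(41,5),\ (45,4),\ (51,2),\ (55,2),\ (63,2),\ (65,2),\ (75,2),\ (81,3).
\end{gather*}
For $N=22,55$ the curve is bielliptic in characteristic $0$, so its unique bielliptic involution is liftable. The curve $X_0(35)$ has no new automorphisms \cite{KY}. For odd $N$, Proposition \ref{bound} with $l=2$ and the Hurwitz formula for $Y\to X_0(2N)$ give
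\begin{equation}\label{mb}
m\,(g_0(2N)-1)+t_2^2\le36 .
\end{equation}
For $N=23,33,39,41,45,81$ the first term is $44,40,40,40,40,45$. Six levels remain.

\begin{Lem}
The levels $N=51,63,65,75$ do not occur.
\end{Lem}

\begin{proof}
In these cases $g=9$. For $N=63$ there is a map of degree $3$ from $X$ to the elliptic curve $X_{\Delta_2}(21)$, so \eqref{cs} gives $g\le7$. For $N=75$ there is a degeneracy map of degree $4$ to the rational curve $X_{\Delta_2}(25)$. By \eqref{deck} it does not factor through $\pi$, so Castelnuovo's inequality gives $g\le5$.

For $N=65$, $\Delta$ is the kernel of $\left(\frac{\cdot}{65}\right)$. The involutions $W_5$ and $W_{13}$ lift to $X$. The square of a lift of $W_d$ is $[b]$, with $b\equiv-1\pmod d$ and $b$ congruent to $d$ times a square modulo $65/d$. As $\left(\frac5{13}\right)=\left(\frac{13}5\right)=-1$, this is the non-trivial element of $G$. So both lifts have $\theta=\pm1$, and Lemma \ref{theta}(c) forces $\theta=1$. But their product is a lift of $W_{65}$ and has $\theta=-1$.

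For $N=51$, $\Delta$ consists of the classes that are squares modulo $17$. The two degeneracy maps to the elliptic curve $X_{\Delta_2}(17)$ have degree $4$. By \eqref{deck} and \eqref{cs}, $\xi$ is orthogonal to both, hence to the old part of $J_0(51)$. The involution $W_{17}$ lifts to $X$, so it commutes with $v_0$. It has fixed points, so it acts as $-1$ on the elliptic curve of $v_0$. On the new part with $W_{17}=-1$ we have $T_2^2=4-T_2$. Therefore $t_4=2-t_2$.

Since $2$ is a square modulo $17$, both $D_2$ and $D_4$ send each of the $8$ cusps of $X$ to a multiple of itself. They have $2$ and $3$ branches there respectively, so $L(D_2)\ge16$ and $L(D_4)\ge24$. But \eqref{hecke} gives
\[
L(D_2)+L(D_4)\le(12-2t_2)+(24-2t_4)=32 .\qedhere
\]
\end{proof}

\begin{Lem}
The levels $N=29,31$ do not occur.
\end{Lem}

\begin{proof}
Here $m$ is odd. Put $D_n'=[b]^{-1}D_n$, where $[b]^2=[n]$. This correspondence commutes with $G$ and with $\widehat W$. We make two observations in characteristic $0$.

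First, suppose that $A$ has an endomorphism with cyclic kernel of order $n$, which acts on a point $P$ of order $N$ by a scalar $\lambda$ with $\lambda^2\in n\Delta$. Then all $m$ points of $X$ over $(A,\langle P\rangle)$ are fixed points of $D_n'$.

Second, $\widehat W$ inverts $G$, so it has exactly one fixed point over each of the six fixed points of $W_N$. Let $P,Q$ be two of these, with images $P_0,Q_0$ in $X_0(N)$. Suppose that $Q_0$ occurs with multiplicity one in $D_n(P_0)$. The unique point of $D_n'(P)$ over $Q_0$ is then fixed by $\widehat W$, so it is $Q$. In this situation we say that $P$ and $Q$ are \emph{$n$-linked}.

As $p$ is odd, these six points reduce bijectively onto the fixed points of $\widehat W$ over $k$. The involution $v$ permutes them. It fixes none, because the stabilizer of a point contains no Klein four-group. If $P$ and $vP$ are $n$-linked, then the whole $G$-orbit of $P$ consists of fixed points of $vD_n'$. Hence
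\begin{equation}\label{link}
L(vD_n')\ge m\cdot\#\{P:\ P\text{ and }vP\text{ are $n$-linked}\}.
\end{equation}

Let $N=29$, so that $\Delta$ is the group of fourth roots of unity. The endomorphism $1+i$, at two points of $X_0(29)$, gives $L(D_2')\ge14$. The endomorphism $\sqrt{-5}$, at four points, gives $L(D_5')\ge28$. By \eqref{mb} we have $t_2^2\le1$, and by \eqref{hecke} we have $14\le12-2t_2$. So $t_2=-1$. On $J_0(29)$ we have $T_3=-T_2$ and $T_5=-1$, so $t_3=1$ and $t_5=-2$. Now \eqref{hecke} gives
\[
L(vD_2')=L(vD_5')=0,\qquad L(vD_3')\le14 .
\]
The fixed points of $W_{29}$ form a torsor under the class group of discriminant $-116$, whose non-principal reduced forms are $[2,2,15]$, $[3,\pm2,10]$ and $[5,\pm2,6]$. So any two of the six points are $2$-, $3$- or $5$-linked. By \eqref{link}, every $P$ is $3$-linked to $vP$, and then $L(vD_3')\ge42$, a contradiction.

Let $N=31$, so that $\Delta$ is the group of sixth roots of unity. As $G$ acts freely, both $L(D_2')$ and $L(vD_2')$ are divisible by $5$. Their sum is $12-2t_2$, and $t_2^2\le6$ by \eqref{mb}. So $t_2=1$ and $L(vD_2')\le10$. From $T_2^2=T_2+1$ we get $t_4=-3$, so $L(D_4')+L(vD_4')=30$.

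The branch $\tau\mapsto(2\tau+1)/2$ makes $\infty$ a fixed point of $D_4'$. Applying $G$ and $\widehat W$, all $10$ cusps are fixed. There are also two points of $X_0(31)$ with endomorphism ring $\Z[\sqrt{-3}]$. The two endomorphisms $1\pm\sqrt{-3}$ have different cyclic kernels, so they give two branches of $D_4'$ through each of the $10$ points above these. Hence $L(D_4')\ge30$ and $L(vD_4')=0$.

The fixed points of $\widehat W$ are three points $P_i$ of discriminant $-31$ and three points $Q_i$ of discriminant $-124$. The prime $2$ splits in $\Q(\sqrt{-31})$, and its factors generate the class group. With a suitable numbering, $P_i$ is therefore $2$-linked to $Q_i$ and to each $P_j$ with $j\ne i$, and $4$-linked to each $Q_j$ with $j\ne i$. By \eqref{link}, each $P_i$ is $2$-linked to $vP_i$, and then $L(vD_2')\ge15$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{lift}.

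\section{Bielliptic curves}\label{sec:bi}

\begin{Prop}\label{yes25}
In characteristic $3$ the curve $X_{\Delta_1}(25)$ is isomorphic to the reduction of Bring's curve. In particular it is bielliptic.
\end{Prop}

\begin{proof}
By \S\ref{ss25} the pairs $\{c_1,c_4\}$ and $\{c_2,c_3\}$ are harmonic. So $X$ has the equation
\[
y^5=(z-1)(z-i)^2(z+1)^4(z+i)^3 .
\]
Bring's curve has genus $4$ and automorphism group $S_5$, and it is bielliptic (see \cite[\S3.5]{JKS}). By the Hurwitz formula, its quotient by a $5$-cycle is rational with four branch points. An element of order $4$ in the normalizer permutes these cyclically and squares the local monodromies. So Bring's curve has the same equation in characteristic $0$. The cover is tame at $3$ and its branch points stay distinct, so it has good reduction, equal to $X$.
\end{proof}

\begin{Prop}\label{yes37}
In characteristic $11$ the curve $X_{\Delta_4}(37)$ is bielliptic.
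\end{Prop}

\begin{proof}
In the homogeneous coordinates $T=t-4$ and $U=t-8$, equation \eqref{eq37} modulo $11$ reads
\[
w^3+5T^2U^2w-2TU(4T^4-U^4)=0 .
\]
Choose $c\in k$ with $c^4=-4$. The equation is invariant under the involution $(T,U,w)\mapsto(U/c,cT,w)$. It is therefore a cubic form in $w$, $(cT+U)^2$ and $(cT-U)^2$, and the quotient is birational to a plane cubic. The quotient is not rational, since $X$ is not hyperelliptic.
\end{proof}

The next construction uses the fact, familiar from Ribet's work \cite{R}, that the two degeneracy maps agree on the Shimura subgroup.

\begin{Prop}\label{yes57}
In characteristic $2$ the curve $X_0(57)$ is a double cover of the supersingular elliptic curve.
\end{Prop}

\begin{proof}
Let $E=X_0(19)$, on which $T_2=0$ and $T_3=-2$. In particular $E$ is supersingular. The degeneracy maps $\alpha,\beta:X_0(57)\to E$ satisfy
\[
(\alpha^*,\alpha^*)=(\beta^*,\beta^*)=4,\qquad(\alpha^*,\beta^*)=-2 .
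\]
The cyclic cover $X_{\Delta_1}(19)\to E$ of degree $3$ is unramified, so it defines a point $P$ of order $3$ in ${\rm Pic}^0(E)=E$. Its pullbacks by $\alpha$ and $\beta$ are the same intermediate curve of level $57$, with the same diamond action. Hence $\alpha^*P=\beta^*P$.

The group $\Aut(E,0)$ acts on $E[3]$ as ${\rm SL}_2(\F_3)$. So some automorphism $\omega$ of order $3$ fixes $P$, and $\ker(1-\omega)=\langle P\rangle$. The homomorphism $\eta=\alpha^*-\beta^*\omega$ kills $P$. Therefore $\eta=\xi\circ(1-\omega)$ for some $\xi:E\to J$. Now
\[
3(\xi,\xi)=(\eta,\eta)=8+2\tr\omega=6 .
\]
Composing $\xi^\dagger$ with an embedding $X_0(57)\to J$ gives a map to $E$ of degree $(\xi,\xi)=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A curve that is bielliptic in characteristic $0$ stays so. Among the others, Theorem \ref{lift} settles those of genus at least $6$. The remaining ones were listed at the start of Section \ref{sec:non}, where $N=46,47,59$ were excluded. Lemmas \ref{non25}, \ref{non37}, \ref{genus5} and Propositions \ref{yes25}--\ref{yes57} settle the six non-hyperelliptic curves.

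It remains to treat $X_0(N)$ for $N=23,29,31,41$. These have genus $2$ or $3$ and a hyperelliptic involution $\iota$. If $u\ne\iota$ is an involution, the quotients by $u$ and $u\iota$ have positive genera with sum $g$, so one of them has genus $1$. Thus the curve is bielliptic exactly when it has an involution other than $\iota$. By \cite[Table 1]{KY}, its automorphism group is $(\Z/2\Z)^2$ or dihedral of order $8$ at the primes listed in the theorem, and is $\langle\iota\rangle$ at all other primes $p\nmid N$.
\end{proof}

\section*{Appendix}

The first table lists all $N$ with $6\le g_0(N)\le16$, subject to $g_0(N)\le12$ if $3\mid N$ and $g_0(N)\le8$ if $2\mid N$.

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|p{10.5cm}}
 &$N$\\ \hline
$L(W_N)>8$&71, 74, 79, 83, 87, 89, 95, 101, 103, 107, 111, 119, 125, 127, 131, 139, 143, 149, 151, 155, 161, 167, 173, 175, 179, 181, 191, 197, 199\\ \hline
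$L(W_d)=12$&60 ($d=15$), 62 ($d=31$), 69 ($d=23$), 145 ($d=29$)\\ \hline
remaining levels&58, 68, 76, 77, 80, 85, 91, 93, 97, 98, 99, 100, 109, 113, 115, 117, 121, 133, 137, 147, 157, 163, 169, 193
\end{tabular}
\end{center}

The second table gives the integer eigenvalues of $T_2$ on $S^-$ for all odd $N$ with $2\le g_0(N)\le5$ and for $N=77,85,91,109,121,169$. All of these eigenvalues are simple.

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
integer eigenvalues&$N$\\ \hline
none&23, 29, 31, 41, 43, 47, 53, 59, 61, 65, 91, 169\\
$0$&35, 37, 81\\
$1$&39, 73, 109\\
$2$&67\\
$-2,\ 1$&33, 55\\
$-1,\ 0$&51\\
$-1,\ 1$&45, 63, 85\\
$-2,\ 0,\ 1$&57, 77\\
$-2,\ -1,\ 1,\ 2$&75, 121
\end{tabular}
\end{center}

For $N=77$ the eigenvalues of $T_3$ on $S^-$ are $-1$, $1$, $2$ and $1\pm\sqrt5$.

\begin{thebibliography}{LMFDB}

\bibitem[AU]{AU} A. Abbes and E. Ullmo, \emph{\`A propos de la conjecture de Manin pour les courbes elliptiques modulaires}, Compositio Math. \textbf{103} (1996), 269--286.

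\bibitem[B]{B} F. Bars, \emph{Bielliptic modular curves}, J. Number Theory \textbf{76} (1999), 154--165.

\bibitem[BG]{BG} F. Bars and J. Gonz\'alez, \emph{Bielliptic modular curves $X_0^*(N)$ with square-free levels}, arXiv:1812.11746.

\bibitem[DR]{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. \textbf{349}, Springer, 1973, 143--316.

\bibitem[DJKO]{DJKO} M. Derickx, D. Jeon, Y. Kwon and P. Orli\'c, \emph{$D$-elliptic modular curves $X_0(N)$}, arXiv:2609.24363.

\bibitem[DN]{DN} M. Derickx and F. Najman, \emph{Hyperelliptic and trigonal modular curves in characteristic $p$}, arXiv:2307.04864.

\bibitem[DLM]{DLM} V. Dose, G. Lido and P. Mercuri, \emph{Automorphisms of general modular curves}, arXiv:2610.08998.

\bibitem[JK]{JK} D. Jeon and C. H. Kim, \emph{Bielliptic modular curves $X_1(N)$}, Acta Arith. \textbf{112} (2004), 75--86.

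\bibitem[JKS]{JKS} D. Jeon, C. H. Kim and A. Schweizer, \emph{Bielliptic intermediate modular curves}, J. Pure Appl. Algebra \textbf{224} (2020), 272--299. Section numbers refer to arXiv:1709.00510.

\bibitem[KM]{KM} M. A. Kenku and F. Momose, \emph{Automorphism groups of the modular curves $X_0(N)$}, Compositio Math. \textbf{65} (1988), 51--80.

\bibitem[KY]{KY} A. Kontogeorgis and Y. Yang, \emph{Automorphisms of hyperelliptic modular curves $X_0(N)$ in positive characteristic}, LMS J. Comput. Math. \textbf{13} (2010), 144--163; arXiv:0811.0876.

\bibitem[LMFDB]{LMFDB} The LMFDB Collaboration, \emph{The L-functions and modular forms database}, \texttt{https://www.lmfdb.org}.

\bibitem[O]{O} A. P. Ogg, \emph{Hyperelliptic modular curves}, Bull. Soc. Math. France \textbf{102} (1974), 449--462.

\bibitem[P]{P} B. Poonen, \emph{Gonality of modular curves in characteristic $p$}, Math. Res. Lett. \textbf{14} (2007), 691--701.

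\bibitem[R]{R} K. Ribet, \emph{Congruence relations between modular forms}, Proc. ICM (Warsaw, 1983), 503--514.

\bibitem[S]{Sch} A. Schweizer, \emph{Bielliptic Drinfeld modular curves}, Asian J. Math. \textbf{5} (2001), 705--720.

\end{thebibliography}

\end{document}
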